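\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, enumerate, booktabs}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}

\title[The rank of a matrix semigroup]
{The rank of the semigroup of matrices over a finite commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
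Let $R$ be a finite commutative ring and let $M_n(R)$ be the multiplicative semigroup of $n\times n$ matrices over $R$. The least number of generators of $M_n(R)$ is known when $R$ is a field or a quotient of $\Z$, and in these cases it is bounded independently of $n$.

We show that in general this number is governed by the representation type of $R$. It is bounded, $\exp\Theta(n)$ or $\exp\Theta(n^2)$ according as $R$ has finite, tame or wild type, and in the first case we find it exactly for large $n$. The trichotomy extends to all finite commutative semirings.

We also treat the linear analogue of the semigroup of transformations preserving a partition. We determine the finite abelian $p$-groups $A$ for which the semigroups $\End(A^n)$ have boundedly many generators, and show that for all others exponentially many are needed. The same holds for centralizers of nilpotent matrices. Some open problems close the paper.
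\end{abstract}
\maketitle

\section{Introduction}

The \emph{rank} of a finite semigroup $M$, written $\rank M$, is the least size of a generating set. If $M$ is a monoid with group of units $G$, the \emph{relative rank} $\rank(M:G)$ is the least number of elements that generate $M$ together with $G$. The non-units form an ideal, and so
\begin{equation}\label{eq:split}
\rank M=\rank G+\rank(M:G).
\end{equation}

Much of the work on ranks concerns endomorphism monoids; see \cite{gray}. Ara\'ujo and Schneider \cite{as} treated the transformations preserving a uniform partition of a finite set $X$. Ara\'ujo, Bentz, Mitchell and Schneider \cite{abms} found a formula for an arbitrary partition, whose value is always $O(|X|)$. There are related formulas for $G$-sets \cite{crrm} and for iterated wreath products \cite{lu}. On the linear side, $M_n(\F_q)$ has rank $3$ for $n\geq2$ \cite{waterhouse}. For $\Z_m=\Z/m\Z$, Hivert, Mitchell, Smith and Wilson \cite{hmsw} found the relative rank of $M_n(\Z_m)$, and Aird \cite{aird} has recently found the rank. In each of these results the monoid is generated by its units and a few maps that are close to the identity. For Boolean matrices, on the other hand, the rank grows superexponentially \cite{hmsw,konieczny}.

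One would like to know what decides between these behaviours. We answer this for matrices over every finite commutative ring or semiring. Over a ring the deciding invariant is the representation type, and there is exactly one behaviour between the two extremes.

Let $R$ be a finite commutative local ring with maximal ideal $\m$ and residue field $k$, and put $e(R)=\dim_k\m/\m^2$. If $e(R)=2$ and $\m=(x,y)$, let $W(R)$ be the kernel of the natural map from the quadratic forms in $k[X,Y]$ onto $\m^2/\m^3$. We say that $R$ has
\begin{itemize}
\item \emph{finite type} if $e(R)\leq1$, that is, if $R$ is a \emph{chain ring};
\item \emph{wild type} if $e(R)\geq3$, or if $e(R)=2$ and $W(R)\subseteq kX^2$ for some choice of $x,y$;
\item \emph{tame type} otherwise.
\end{itemize}
A finite commutative ring is a product of local rings. It is wild if some factor is wild, of finite type if every factor is, and tame otherwise. By the work of Drozd \cite{drozd} and of Klingler and Levy \cite{kl}, these are the usual representation types. Our proofs use only the definitions just given.

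Our main result is as follows. The implied constants depend on $R$, and $R^\times$ is the group of units of $R$.

\begin{theorem}\label{main}
Let $R$ be a non-zero finite commutative ring with $s$ maximal ideals.
\begin{enumerate}[\rm (i)]
\item If $R$ has finite type, then $\rank M_n(R)=\max\{2,\rank R^\times\}+s$ for all $n\geq 8|R|+5$.
\item If $R$ has tame type, then $\rank M_n(R)=\exp\Theta(n)$.
\item If $R$ has wild type, then $\rank M_n(R)=\exp\Theta(n^2)$.
\end{enumerate}
\end{theorem}

Thus, over a wild ring, every generating set of $M_n(R)$ has at least $|M_n(R)|^c$ elements for some $c>0$. Figure~\ref{fig} gives examples. A finite commutative semiring that is not a ring behaves like a wild ring (Corollary~\ref{semiring}). For the smallest tame rings we find the relative rank exactly (Theorem~\ref{exact}).

\begin{figure}[ht]
\begin{center}
\begin{tabular}{llll}
\toprule
$R$ && type & $\rank M_n(R)$, $n$ large\\\midrule
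$\Z_p[x]/(x^2)$ & $\F_2[C_2]$ & finite & $3$\\
$\Z_{p^2}[x]/(x^2)$ & $\F_2[C_2\times C_2]$ & tame & $\exp\Theta(n)$\\
$\Z_{p^3}[x]/(x^2)$ & $\F_2[C_2\times C_4]$ & wild & $\exp\Theta(n^2)$\\
\bottomrule
\end{tabular}
\caption{Rings of the three types; $p$ is any prime.}\label{fig}
\end{center}
\end{figure}

A finite module over a chain ring is a direct sum of cyclic modules, and is determined by their lengths, just as a partitioned set is determined by its block sizes. Its endomorphism monoid is the linear counterpart of the monoid studied in \cite{abms}. The examples include the endomorphism monoids of finite abelian $p$-groups and the centralizers of nilpotent matrices over finite fields.

\begin{theorem}\label{modules}
Let $A\neq0$ be a finite module over a finite commutative chain ring. Let $L$ be the set of lengths of its non-zero cyclic direct summands, and let $\ell=\max L$.
\begin{enumerate}[\rm (i)]
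\item If $L\subseteq\{1,\ell-1,\ell\}$, then $\rank\End(A^n)$ is bounded.
\item Otherwise $\rank\End(A^n)$ grows at least exponentially in $n$.
\item If $L$ contains three numbers that differ pairwise by at least $2$, then $\rank\End(A^n)=\exp\Theta(n^2)$.
\end{enumerate}
\end{theorem}

The bound in (i) depends only on the ring. So the endomorphism monoids of the abelian groups of exponent dividing $p^j$ have bounded rank if and only if $j\leq3$. For $j\geq5$ their ranks are not bounded by any polynomial in the order of the group, in contrast with the linear bound for partitions. For algebras over an algebraically closed field, the condition in (i) is the one under which the \emph{ring} $\End(A)$ has finite representation type \cite{dm}.

As in \cite{abms}, we deal with the two terms of \eqref{eq:split} separately. We show that
\begin{itemize}
\item $\rank\GL_n(R)=\max\{2,\rank R^\times\}$ for large $n$, whatever the type of $R$ (Section~\ref{units});
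\item tame and wild rings have many inequivalent matrices with no proper factorization, which we detect by lifting to a regular local ring and taking the initial form of the determinant (Section~\ref{lower});
\item over a tame ring there are only exponentially many matrices up to equivalence (Section~\ref{upper}).
\end{itemize}
Theorem~\ref{modules} is proved in Section~\ref{chain}. Maps and matrices act on the right. We write $N_q(d)$ for the number of monic irreducible polynomials of degree $d$ over $\F_q$, and recall that $N_q(d)\geq q^d/(2d)$.

\section{The rank of the general linear group}\label{units}

For $R=\Z_m$ the following formula was proved by Aird \cite{aird} for all $n\geq3$, and one of our generators is the twisted cycle that he uses. We recover the elementary matrices from commutators of shifted copies of one element, a device that goes back to B.~H. and H.~Neumann \cite{nn}.

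\begin{theorem}\label{gl}
If $R$ is a non-zero finite commutative ring and $n\geq8|R|+5$, then $\rank\GL_n(R)=\max\{2,\rank R^\times\}$.
\end{theorem}

\begin{proof}
The group is non-abelian and maps onto $R^\times$, which gives the lower bound. For the upper bound it suffices to find, for any $u_1,u_2\in R^\times$, matrices with determinants $u_1,u_2$ that generate a group containing $\SL_n(R)$. Any further generators of $R^\times$ are then supplied by diagonal matrices.

Let $t_{ij}(r)$ be the elementary matrix with $r$ in position $(i,j)$, and let $E_{ij}=\{t_{ij}(r):r\in R\}$. These groups generate $\SL_n(R)$, and $[t_{ij}(r),t_{jl}(r')]=t_{il}(rr')$ for distinct $i,j,l$.

Let $c$ send the basis vector $e_i$ to $e_{i+1}$ for $i<n$, and $e_n$ to $(-1)^{n-1}u_1e_1$. Then $\det c=u_1$. Conjugation by $c$ shifts by one place any matrix that acts only on the first $n-1$ coordinates. It also maps $E_{ij}$ onto $E_{i+1,j+1}$ for all $i\neq j$, with indices read modulo $n$.

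List the elements of $R$ as $r_1=1,r_2,\ldots,r_h$, and put $m=4h+3$. Let $\delta$ be the diagonal matrix with $u_2$ in position $4h+1$ and $1$ elsewhere, and let
$$b=t_{12}(r_1)\,t_{56}(r_2)\cdots t_{4h-3,4h-2}(r_h)\;\delta\;t_{m-1,m}(1).$$
The factors act on disjoint sets of coordinates, and $\det b=u_2$. Put $H=\langle b,c\rangle$.

Since $n\geq2m-1$, the group $H$ contains the shift $b'$ of $b$ by $m-1$ places. The only factors of $b$ and $b'$ that overlap are $t_{m-1,m}(1)$ and $t_{m,m+1}(1)$. Hence $[b,b']=t_{m-1,m+1}(1)$, and by shifting, $t_{i,i+2}(1)\in H$ for $1\leq i\leq n-2$. Next,
$$[b,t_{4i-2,4i}(1)]=t_{4i-3,4i}(r_i)\qquad(1\leq i\leq h),$$
and shifting again gives $E_{14}\leq H$. Taking commutators with $t_{46}(1)$ gives $E_{16}\leq H$. So $H$ contains every $E_{i,i+3}$ and every $E_{i,i+5}$. Any two distinct indices $i,j$ are joined modulo $n$ by a path with steps $+3$ and $+5$ and no repeated vertex. Taking commutators along this path gives $E_{ij}\leq H$.
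\end{proof}

\section{Lower bounds for the rank of $M_n(R)$}\label{lower}

Let $M$ be a finite monoid with group of units $G$. Elements $f,f'\in M$ are \emph{equivalent} if $f'\in GfG$. Following the usage for Boolean matrices, a non-unit $f$ is \emph{prime} if $f=gh$ implies that $g$ or $h$ is a unit. We begin with two simple lemmas.

\begin{lemma}\label{basic}
The relative rank $\rank(M:G)$ is at least the number of equivalence classes of primes, and at most the number of all equivalence classes. The relative rank of a direct product of finite monoids is the sum of the relative ranks of the factors.
\end{lemma}

\begin{proof}
When a prime is written as a product, exactly one factor is a non-unit, and that factor is equivalent to the prime. This gives the lower bound, and the upper bound is clear.

In a direct product, the elements that are units in every coordinate except possibly the $i$th form a submonoid whose complement is an ideal. A generating set therefore contains at least as many non-units of this submonoid as the relative rank of the $i$th factor. These sets of non-units are disjoint for different $i$. The reverse inequality is clear.
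\end{proof}

\begin{lemma}\label{pad}
Let $B$ and $D$ be finite modules over a finite commutative ring, and let $f,f'\in\End(B)$. If $f$ is prime, then so is $f\oplus1_D$. If $f\oplus1_D$ and $f'\oplus1_D$ are equivalent, then so are $f$ and $f'$.
\end{lemma}

\begin{proof}
Suppose that $f\oplus1_D=gh$, and let $B'$ be the preimage of $B$ under $h$. Then $B\oplus D=B'\oplus Dg$. The maps $g:D\to Dg$ and $h:Dg\to D$ are isomorphisms, so $B'\cong B$ by the Krull--Schmidt theorem. Now $f$ is the product of the restrictions $g:B\to B'$ and $h:B'\to B$. One of these is bijective, and hence $g$ or $h$ is a unit.

The second statement is the Krull--Schmidt theorem for homomorphisms of finite modules, regarded as modules over a triangular matrix ring.
\end{proof}

Let $S$ be a regular local ring of dimension $e$, with maximal ideal $\n=(x_1,\ldots,x_e)$ and residue field $k=\F_q$. Give each $x_i$ a positive integer weight. Let $S_j$ be the ideal generated by the monomials in the $x_i$ of weight at least $j$, so that $S_j=S$ for $j\leq0$. The associated graded ring is the polynomial ring
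$$\Gamma=k[X_1,\ldots,X_e]$$
with the same weights. Indeed it is a quotient of $\Gamma$, and it cannot be a proper quotient because the length of $S/S_j$ grows like $j^e$. In particular, initial forms of elements of $S$ are multiplicative.

Let $w$ be the weight of $x_1$, write $X=X_1$, and put $\Gamma'=k[X_2,\ldots,X_e]$. Fix integers $a_1,\ldots,a_n$ with $0\leq a_i<w$. An $n\times n$ matrix over $\Gamma$ is \emph{homogeneous of degree $\delta$} if its $(i,j)$ entry is homogeneous of degree $\delta+a_j-a_i$ for all $i,j$. Let $\mathcal H$ be the group of matrices in $\GL_n(\Gamma')$ that are homogeneous of degree $0$. Let $\mathcal T$ be the set of matrices $\Omega$ over $\Gamma'$ that are homogeneous of degree $w$ and have $\det(XI-\Omega)$ irreducible in $\Gamma$.

\begin{lemma}\label{key}
The monoid $M_n(S/S_{2w})$ has at least as many equivalence classes of primes as $\mathcal H$ has orbits on $\mathcal T$ under conjugation.
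\end{lemma}

\begin{proof}
The \emph{order} of a non-zero $P\in M_n(S)$ is the largest $\delta$ such that $P_{ij}\in S_{\delta+a_j-a_i}$ for all $i,j$. The images of the $P_{ij}$ in the components of $\Gamma$ of these degrees form a non-zero homogeneous matrix $\init P$ of degree $\delta$. If $\init P\cdot\init Q\neq0$, then this product is $\init(PQ)$. If $\det\init P\neq0$, then this determinant is the initial form of $\det P$.

For $\Omega\in\mathcal T$, choose a matrix over $S$ with initial matrix $XI-\Omega$, and let $f_\Omega$ be its image in $M_n(S/S_{2w})$. A non-zero matrix with entries in $S_{2w}$ has order greater than $w$, because $a_j-a_i<w$. Hence \emph{every} lift of $f_\Omega$ to $S$ has initial matrix $XI-\Omega$.

In particular $f_\Omega$ is not a unit. If $f_\Omega=gh$, and $\tilde g,\tilde h$ are lifts of $g,h$, then $\tilde g\tilde h$ is a lift of $f_\Omega$. So the initial forms of $\det\tilde g$ and $\det\tilde h$ have product $\det(XI-\Omega)$. One of them has degree $0$, and the corresponding matrix is invertible. Thus $f_\Omega$ is prime.

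Suppose now that $f_\Omega$ and $f_{\Omega'}$ are equivalent. Then there are $P,Q\in\GL_n(S)$ and lifts $\tilde f,\tilde f'$ of the two matrices such that $P\tilde f=\tilde f'Q$. The matrices $XI-\Omega$ and $XI-\Omega'$ are non-singular. So $P$ and $Q$ have the same order $\delta$, and their initial matrices $P_0,Q_0$ satisfy
$$P_0(XI-\Omega)=(XI-\Omega')Q_0.$$
Since $\det P\in S_{n\delta}$ is a unit, $\delta\leq0$. The entries of $P_0$ and $Q_0$ therefore have degree less than $w$, and do not involve $X$. Comparing coefficients of $X$ gives $P_0=Q_0$ and $P_0\Omega=\Omega'P_0$.

Over the field of fractions of $\Gamma'$, the kernel of $P_0$ is a proper $\Omega'$-invariant subspace. The characteristic polynomial of $\Omega'$ is irreducible over that field by Gauss's lemma, so this kernel is zero. Hence $\det P_0$ is a non-zero homogeneous polynomial of degree $n\delta\leq0$. It follows that $\delta=0$ and $P_0\in\mathcal H$, so $\Omega$ and $\Omega'$ lie in the same orbit.
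\end{proof}

By Cohen's structure theorem \cite[Section 29]{matsumura}, a finite commutative local ring $R$ can be written as
\begin{equation}\label{eq:cohen}
R=S/J,\qquad J\subseteq\n^2,
\end{equation}
where $S$ is a complete regular local ring of dimension $e(R)$. (An element of $J$ outside $\n^2$ can be factored out without losing regularity.) If $e(R)=2$, then $W(R)$ is the image of $J$ in $\n^2/\n^3$.

\begin{theorem}\label{low}
Let $R$ be a finite commutative local ring with residue field $\F_q$.
\begin{enumerate}[\rm (i)]
\item If $e(R)\geq2$, then $\rank M_n(R)\geq N_q(n)$.
\item If $e(R)\geq3$, then $\rank M_n(R)\geq q^{n^2-n}$.
\item If $e(R)=2$ and $R$ is wild, then $\rank M_n(R)\geq q^{r^2-2r}/16$ for $n\geq4$, where $r=\lfloor n/4\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Passing to a quotient ring cannot increase the rank. So in each case it suffices to apply Lemmas~\ref{basic} and~\ref{key} to a quotient of $R$ of the form $S/S_{2w}$. We name the variables $X,Y,Z$.

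{\bf (i).} We may assume that $R=S/\n^2$ with $\dim S=2$. Take all weights equal to $1$ and all $a_i=0$, so that $\mathcal H=\GL_n(k)$. Then $Y\omega\in\mathcal T$ whenever $\omega\in M_n(k)$ has irreducible characteristic polynomial. This gives $N_q(n)$ orbits.

{\bf (ii).} We may assume that $R=S/\n^2$ with $\dim S=3$, and we use weights and $a_i$ as before. Fix $\omega$ as in (i). For every $\eta\in M_n(k)$ we have $Y\omega+Z\eta\in\mathcal T$, because a proper factorization of $\det(XI-Y\omega-Z\eta)$ would remain proper on putting $Z=0$. The centralizer of $\omega$ in $\GL_n(k)$ has order $q^n-1$. So these $q^{n^2}$ matrices meet at least $q^{n^2-n}$ orbits.

{\bf (iii).} In \eqref{eq:cohen} we may choose $\n=(x,y)$ so that
$$J\subseteq(x^2)+\n^3=(x^2,xy^2,y^3).$$
Give $x$ weight $w=3$ and $y$ weight $2$. The ideal on the right is then $S_6$, so $S/S_{2w}$ is a quotient of $R$. By Lemma~\ref{pad} we may assume that $n=4r$. Let $(a_1,\ldots,a_n)$ consist of $r$ entries $0$, then $r$ entries $2$, and then $2r$ entries $1$.

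For $\alpha,\beta\in M_{2r}(k)$, define $\Omega$ by
$$(\theta_{ij})=\begin{pmatrix}0&\alpha\\\beta&0\end{pmatrix},\qquad
\Omega_{ij}=\theta_{ij}\,Y^{(3+a_j-a_i)/2}.$$
The exponent is $1$ or $2$ whenever $\theta_{ij}\neq0$, and $\Omega$ is homogeneous of degree $3$. Conjugation by $\diag(Y^{a_i/2})$ turns $\Omega$ into $Y^{3/2}(\theta_{ij})$. Therefore
$$\det(XI-\Omega)=\det(X^2I-Y^3\alpha\beta).$$

Suppose that $\alpha\beta$ has irreducible characteristic polynomial $\chi$. Then this determinant is divisible by neither $X$ nor $Y$. Each of its factors is homogeneous for our weights and contains a power of $X$ and a power of $Y$. So each factor has degree divisible by $6$, and is a form in $X^2$ and $Y^3$. Since $\chi$ is irreducible, it follows that $\Omega\in\mathcal T$.

Fix $\chi$. We may choose $\alpha$ freely in $\GL_{2r}(k)$, and then choose $\alpha\beta$ in $|\GL_{2r}(k)|/(q^{2r}-1)$ ways. Since $|\GL_{2r}(k)|\geq q^{4r^2}/4$, we obtain $|\mathcal T|\geq q^{8r^2-2r}/16$. An entry of a matrix in $\mathcal H$ can be non-zero only if $a_j-a_i\in\{0,2\}$, and it then has $q$ possible values. There are $7r^2$ such positions, so $|\mathcal H|\leq q^{7r^2}$. The bound follows.
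\end{proof}

For semirings we use the known bound for the Boolean semiring $\mathbb B$: the monoid $M_n(\mathbb B)$ contains at least $2^{n^2/4-O(n)}$ primes (\cite[Theorem 2.4.1]{kim}; see also \cite[Section 3.1]{hmsw}).

\begin{cor}\label{semiring}
If $K$ is a finite commutative semiring that is not a ring, then $\rank M_n(K)=\exp\Theta(n^2)$.
\end{cor}

\begin{proof}
It is well known that $K$ maps onto $\mathbb B$; we recall why. Call an ideal \emph{strong} if it contains $a$ and $b$ whenever it contains $a+b$. The elements with an additive inverse form a proper strong ideal, so there is a maximal proper strong ideal $\mathfrak p$. If $a\notin\mathfrak p$, then the additive summands of the elements of $\mathfrak p+Ka$ form a larger strong ideal, and so $1+c\in\mathfrak p+Ka$ for some $c$. Multiplying two such relations shows that $a,b\notin\mathfrak p$ implies $ab\notin\mathfrak p$. The indicator function of $K\setminus\mathfrak p$ is thus a homomorphism onto $\mathbb B$.

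An equivalence class in $M_n(\mathbb B)$ has at most $(n!)^2$ elements, so Lemma~\ref{basic} gives the lower bound. The upper bound is $|K|^{n^2}$.
\end{proof}

\section{Upper bounds for the relative rank of $M_n(R)$ modulo $\GL_n(R)$}\label{upper}

For a finite commutative local ring $R$, let $\kappa_n(R)$ be the number of equivalence classes in $M_n(R)$. Every matrix is equivalent to some $I_{n-d}\oplus f$ with $f\in M_d(\m)$. By the uniqueness of minimal free presentations, two matrices in $M_n(R)$ are equivalent if and only if their cokernels are isomorphic. We have $\kappa_n(R)\leq\kappa_n(R')$ in each of the following situations:
\begin{enumerate}[(a)]
\item $R$ is a quotient of $R'$;
\item $R'$ is a finite local ring that contains $R$ and is free of rank $2$ over it.
\end{enumerate}
The first is clear. In the second, if two cokernels $C_1,C_2$ become isomorphic over $R'$, then $C_1^2\cong C_2^2$ over $R$, and so $C_1\cong C_2$.

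We use the classification of Gelfand and Ponomarev \cite{gp}, which holds over any field \cite{br}. It says that an indecomposable module of dimension $d$ over
$$\Lambda_0=k[u,v]/(uv,u^N,v^N)$$
is of one of two kinds. A \emph{string} module is determined by a word of length $d-1$ in the letters $u^{\pm1},v^{\pm1}$. A \emph{band} module is determined by such a word of some length $t$ dividing $d$, together with an indecomposable $k[z,z^{-1}]$-module of dimension $d/t$.

For $k=\F_q$ there are therefore at most $(d+1)(4q)^d\leq(8q)^d$ indecomposable modules of dimension $d$. Summing over the compositions of $d$, there are at most $(16q)^d$ modules of dimension $d$ in all. The cokernel of an $n\times n$ matrix has dimension less than $2Nn$, and so
\begin{equation}\label{eq:gp}
\kappa_n(\Lambda_0)\leq(16q)^{2Nn}.
\end{equation}

The next lemma carries this bound over to rings that need not contain a field. It could also be deduced from the classification of Nazarova and Roiter \cite{nr}.

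\begin{lemma}\label{node}
Let $S$ be a regular local ring of dimension $2$ with maximal ideal $(u,v)$ and finite residue field $k$. Let $N\geq2$ and $\Lambda=S/(uv,u^N,v^N)$. Then $\kappa_n(\Lambda)=\kappa_n(\Lambda_0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pad}, $\kappa_n(\Lambda)$ is the sum over $d\leq n$ of the numbers of classes of $d\times d$ matrices with entries in the maximal ideal. We show that these numbers depend only on $k$, $N$ and $d$.

The rings $V_1=S/(v,u^N)$ and $V_2=S/(u,v^N)$ are chain rings of length $N$. Comparing lengths shows that $\Lambda$ is their fibre product over $k$. A matrix of the kind considered is thus a pair $(f_1,f_2)$, where $f_i$ is any matrix over the maximal ideal of $V_i$. The acting group $G=\GL_d(\Lambda)^2$ is the fibre product of the groups $G_i=\GL_d(V_i)^2$ over $\bar G=\GL_d(k)^2$.

Let $\pi$ generate the maximal ideal of $V_i$. By the Smith normal form, the $G_i$-orbits are represented by the matrices
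$$D=\diag(\pi^{b_1},\ldots,\pi^{b_d}),\qquad 1\leq b_1\leq\cdots\leq b_d\leq N.$$
Fix one such matrix for each $i$, and let $H_i$ be the image of its stabilizer in $\bar G$. The map $(g_1,g_2)\mapsto\bar g_1^{-1}\bar g_2$ identifies $G\backslash(G_1\times G_2)$ with $\bar G$. So the $G$-orbits in the product of the two chosen orbits correspond to the double cosets $H_1\backslash\bar G/H_2$.

The equation $PD=DQ$ says that $P_{jl}\pi^{b_l}=\pi^{b_j}Q_{jl}$ for all $j,l$. Hence $H_i$ consists of exactly those pairs $(\bar P,\bar Q)\in\bar G$ for which
$$\bar Q_{jl}=0\ \text{ if }b_j<b_l,\qquad \bar P_{jl}=0\ \text{ if }b_j>b_l,\qquad \bar P_{jl}=\bar Q_{jl}\ \text{ if }b_j=b_l<N.$$
This description does not involve $V_i$, and the lemma follows.
\end{proof}

The two cases in the next proof correspond to the Dedekind-like rings and the Klein rings of \cite{kl}.

\begin{theorem}\label{tame}
If $R$ is a finite commutative local ring of tame type, then $\kappa_n(R)\leq\exp O(n)$.
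\end{theorem}

\begin{proof}
Write $R=S/J$ as in \eqref{eq:cohen}, so that $\dim S=2$.

Suppose first that $W(R)$ contains a form without a repeated factor over the algebraic closure of $k$. Adjoin to $S$ a root of a monic quadratic that is irreducible modulo $\n$. The result is again a complete regular local ring, and it is free of rank $2$ over $S$. By (b) we may therefore assume that the form is a product of two independent linear forms over $k$.

Thus some $F\in J$ satisfies $F\equiv uv\pmod{\n^3}$ with $\n=(u,v)$. If $F\equiv uv\pmod{\n^{j+1}}$ with $j\geq2$, then $F-uv\in u\n^j+v\n^j$. Altering $u$ and $v$ by elements of $\n^j$, we can arrange that $F\equiv uv\pmod{\n^{j+2}}$. In the limit $F=uv$. Hence $R$ is a quotient of $S/(uv,u^N,v^N)$ for some $N$, and the result follows from (a), Lemma~\ref{node} and \eqref{eq:gp}.

Suppose next that there is no such form. Since $k$ is perfect, every element of $W(R)$ is a scalar multiple of the square of a linear form over $k$. As $R$ is not wild, $\dim W(R)\geq2$, and so $W(R)=kX^2+kY^2$ in suitable coordinates. Then $\m^3=\m^4$, so $\m^3=0$ and $x^2=y^2=0$. The socle of $R$ is the simple module $\m^2=Rxy$, and hence $R$ is self-injective.

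An element of a module that is not killed by $xy$ generates a free submodule, which splits off. The cokernel $C$ of an $n\times n$ matrix is therefore the direct sum of $R^t$, for some $t\leq n$, and a module killed by $\m^2$. By the Krull--Schmidt theorem, $C$ is determined by $t$ and $C/\m^2C$. So $\kappa_n(R)\leq(n+1)\kappa_n(R/\m^2)$, and the first case applies to $R/\m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R_1,\ldots,R_s$ be the local factors of $R$. By \eqref{eq:split}, Theorem~\ref{gl} and Lemma~\ref{basic}, for $n\geq8|R|+5$ we have
$$\rank M_n(R)=\max\{2,\rank R^\times\}+\sum_{i=1}^s\rank\bigl(M_n(R_i):\GL_n(R_i)\bigr).$$
If $R_i$ is a chain ring with maximal ideal $(\pi)$, then the Smith normal form shows that $M_n(R_i)$ is generated by its units and $\diag(\pi,1,\ldots,1)$. The $i$th summand is then $1$, which proves (i).

If $R_i$ is tame, then the $i$th summand is at most $\exp O(n)$, by Lemma~\ref{basic} and Theorem~\ref{tame}. Together with Theorem~\ref{low}(i) this proves (ii). Part (iii) follows from Theorem~\ref{low}(ii) and (iii), and from $|M_n(R)|=|R|^{n^2}$.
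\end{proof}

Every finite commutative ring that is not of finite type has a quotient of the following kind.

\begin{theorem}\label{exact}
Let $R$ be a finite commutative local ring with residue field $\F_q$, $e(R)=2$ and $\m^2=0$. Then, for all $n\geq1$,
$$\rank\bigl(M_n(R):\GL_n(R)\bigr)=1+\sum_{d=1}^nN_q(d).$$
\end{theorem}

\begin{proof}
Let $\m=(x,y)$. Consider the matrix $I_{n-1}\oplus(y)$ and the matrices $I_{n-d}\oplus(xI_d-y\omega)$, where $d\leq n$ and $\omega$ runs over the companion matrices of the monic irreducible polynomials of degree $d$. They are prime, by Lemmas~\ref{pad} and~\ref{key}. The value of $d$ is determined by the reduction modulo $\m$, and $(y)$ is not equivalent to any $(x-cy)$. With the proof of Lemma~\ref{key}, this shows that they are pairwise inequivalent.

We show by induction on $d$ that these matrices and the units generate $I_{n-d}\oplus f$ for every $f=x\alpha+y\beta$ with $\alpha,\beta\in M_d(k)$. For $d=1$ this is clear, since $0=y^2$. Let $d\geq2$. By the identity
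\begin{equation}\label{eq:tri}
\begin{pmatrix}f_1&g\\0&f_2\end{pmatrix}=
\begin{pmatrix}I&0\\0&f_2\end{pmatrix}
\begin{pmatrix}I&g\\0&I\end{pmatrix}
\begin{pmatrix}f_1&0\\0&I\end{pmatrix},
\end{equation}
we are done if $f$ is equivalent to a block triangular matrix. If $\alpha$ is singular, then row and column operations make the last row $(0,\ldots,0,cy)$. Otherwise $f$ is equivalent to some $xI-y\omega$. Then either $\omega$ has a proper non-zero invariant subspace, or it is conjugate to one of our companion matrices.
\end{proof}

\section{The rank of the endomorphism monoid of a module over a chain ring}\label{chain}

Let $V$ be a finite commutative chain ring with maximal ideal $(\pi)$ and residue field $k=\F_q$. Put $C_i=V/\pi^iV$, and let $A=\bigoplus_{i\in L}A_i$ with $A_i=C_i^{d_i}$. The component $A_i\to A_j$ of an endomorphism $f$ is multiplication by $\pi^{\max\{0,j-i\}}f_{ij}$, where $f_{ij}$ is an arbitrary $d_i\times d_j$ matrix over $V/\pi^{\min\{i,j\}}V$. Composition is given by
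\begin{equation}\label{eq:comp}
(gh)_{ij}=\sum_{t\in L}\pi^{\Delta(t)}g_{it}h_{tj},
\end{equation}
where $\Delta(t)$ is the distance from $t$ to the interval with endpoints $i$ and $j$. This rule is symmetric in $i$ and $j$, so the \emph{transposition} $(f_{ij})\mapsto(f_{ji}^{\top})$ is an anti-automorphism of $\End(A)$.

Bars denote reduction modulo $\pi$. An endomorphism $f$ is a unit if and only if every $\bar f_{ii}$ is invertible. It lies in the radical of the ring $\End(A)$ if and only if every $\bar f_{ii}$ is zero.

We start with the lower bounds.

\begin{lemma}\label{modprimes}
Let $2\leq i\leq j-2$, where $j$ is at most the length of $V$.
\begin{enumerate}[\rm (i)]
\item For $m\geq2$, the monoid $\End(C_i^m\oplus C_j^m)$ has at least $N_q(m)$ classes of primes.
\item For $1\leq t\leq i-2$ and $r\geq1$, the monoid $\End(C_t^r\oplus C_i^{2r}\oplus C_j^{2r})$ has at least $q^{r^2-2r}$ classes of primes.
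\end{enumerate}
\end{lemma}

\begin{proof}
We treat both parts together. In (ii) put $m=2r$, and in (i) ignore everything that involves $t$. Since the lengths differ by at least $2$, formula \eqref{eq:comp} gives
\begin{equation}\label{eq:short}
(gh)_{uu}\equiv g_{uu}h_{uu}\pmod{\pi^2},\qquad
\overline{(gh)}_{uv}=\bar g_{uu}\bar h_{uv}+\bar g_{uv}\bar h_{vv}
\end{equation}
for every length $u$ and every length $v$ adjacent to $u$ in the list $t,i,j$.

Let $\omega\in\GL_m(k)$ have irreducible characteristic polynomial. Let $\alpha$ and $\beta$ be $r\times m$ and $m\times r$ matrices over $k$ of rank $r$. Choose $f$ with
$$f_{ii}=f_{jj}=\pi I,\qquad\bar f_{ij}=I,\qquad\bar f_{ji}=\omega,\qquad\bar f_{ti}=\alpha,\qquad\bar f_{it}=\beta,$$
and with all other blocks zero. We claim that $f$ is prime.

Suppose that $f=gh$. Let $K_u$ be the kernel of $\bar g_{uu}$ and $U_u$ the image of $\bar h_{uu}$. By \eqref{eq:short} we have $\bar g_{uu}\bar h_{uu}=0$, so $\dim U_u\leq\dim K_u$. We also have $K_u\bar f_{uv}\subseteq U_v$ for adjacent $u,v$.

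Let $u\in\{i,j\}$ and $\bar a\in K_u$, so that $ag_{uu}=\pi b$ for some $b$. Then $\pi a\equiv\pi bh_{uu}\pmod{\pi^2}$. Since $u\geq2$, it follows that $\bar a\in U_u$. Hence $K_i=U_i$ and $K_j=U_j$.

Now $K_i\subseteq K_j$ and $K_j\omega\subseteq K_i$. So $K_i$ and $K_j$ are both zero or both $k^m$. In the first case $K_t\alpha=0$, so $K_t=0$ and $g$ is a unit. In the second case $U_t\supseteq k^m\beta=k^r$, and $h$ is a unit. This proves the claim.

Let $f'$ be built in the same way from $\omega',\alpha',\beta'$, and suppose that $gf=f'h$ with $g,h$ units. Comparing the blocks $(i,i)$, $(j,j)$ and $(i,j)$ by \eqref{eq:short} shows that $\bar g_{ii},\bar h_{ii},\bar g_{jj},\bar h_{jj}$ are all equal to one matrix $P$. The blocks $(j,i)$ and $(t,i)$ then give
$$P\omega=\omega'P,\qquad\bar g_{tt}\alpha=\alpha'P.$$
The first equation proves (i). For (ii), fix $\omega$. The class of $f$ determines the row space of $\alpha$ up to the centralizer of $\omega$, which has order less than $q^{2r}$. There are at least $q^{r^2}$ possible row spaces.
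\end{proof}

For the upper bound we use maps analogous to those in the sets $\mathcal B_i$ and $\mathcal C_i$ of \cite{abms}. Call an endomorphism of $A$ \emph{small} if it is $\gamma\oplus1_D$ for some decomposition $A=B\oplus D$, where $B$ is a sum of at most three cyclic modules and $\gamma$ is a non-unit of $\End(B)$. By the Krull--Schmidt theorem, the number of small endomorphisms up to conjugacy is bounded in terms of $V$. The transpose of a small endomorphism is small.

An \emph{$i$-generator} is an element $c$ with $\pi^ic=0$ whose component in $A_i$ is not in $\pi A_i$. Suppose that $c_i$ is an $i$-generator for each $i$ in some set. Substituting $c_i$ for a suitable basis element of $A_i$, for each such $i$, defines an automorphism of $A$. So these elements span a direct summand $B\cong\bigoplus C_i$.

\begin{lemma}\label{factor}
Suppose that $A\neq0$ and $L\subseteq\{1,\ell-1,\ell\}$, where $\ell=\max L$. Then every $f$ in the radical of $\End(A)$ can be written as $gh$ or $hg$ with $g$ small.
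\end{lemma}

\begin{proof}
If $B$ is as above and $f|_B$ is a non-unit $\gamma\in\End(B)$ followed by a homomorphism $B\to A$, then $f$ has the small left factor $\gamma\oplus1$. In each case below we give $\gamma$, and the second map can be read off from the images of the $c_i$ under $f$. A symbol $c_i$ that is not otherwise specified denotes any non-zero basis element of $A_i$.

If $|L|=1$, take $\gamma:c_\ell\mapsto\pi c_\ell$. If $L=\{1,2\}$, then $c_1f\in\pi A$ and $\pi c_2f=0$, so we take $\gamma:c_1\mapsto\pi c_2,\ c_2\mapsto c_1$. We may now assume that $m=\ell-1\geq2$. Write $A=A_1\oplus A_m\oplus A_\ell$, where $A_1$ or $A_m$ may be zero, and let $Z=\pi^{m-1}A_m\oplus\pi^mA_\ell$. Since $f$ is in the radical,
$$\pi^mAf=0,\qquad A_mf\subseteq A_1+\pi A,\qquad A_1f\subseteq Z,\qquad\pi^{m-1}A_mf\subseteq\pi^mA_\ell.$$
Thus $f$ induces linear maps
$$\Phi:(A_m\oplus A_\ell)\otimes k\to(A_1\oplus A_m)\otimes k,\qquad\Psi:A_1\oplus\pi^{m-1}A_m\to Z,$$
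with matrices
$$\Phi=\begin{pmatrix}\bar f_{m1}&0\\\bar f_{\ell1}&\bar f_{\ell m}\end{pmatrix},\qquad
\Psi=\begin{pmatrix}\bar f_{1m}&\bar f_{1\ell}\\0&\bar f_{m\ell}\end{pmatrix}.$$

Suppose that $\Phi$ is not injective. Then $cf\in\pi A$ for some $c\in A_m\oplus A_\ell$ outside $\pi A$. If $c$ is an $\ell$-generator, take $\gamma:c\mapsto\pi c$. Otherwise $c$ is an $m$-generator, and we take $\gamma:c\mapsto\pi c_\ell,\ c_\ell\mapsto c$.

Applying this to the transpose of $f$, we see that $f$ has a small right factor if $\Psi$ is not surjective. So assume that $\Phi$ is injective and $\Psi$ is surjective. Then $d_1\geq d_\ell>0$. Moreover, every element of $Z$ outside $\pi^{m-1}A_mf$ is the image of a $1$-generator. There are three cases.

{\bf Case 1:} $d_m=0$. Write $c_\ell f=b+\pi^ta$, where $b\in A_1$, $t\geq1$ and $a\in A_\ell$ is an $\ell$-generator. There is a $1$-generator $c_1$ with $c_1f=\pi^ma$. Take
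$$\gamma:\quad c_1\mapsto\pi^mc_\ell,\qquad c_\ell\mapsto c_1+\pi^tc_\ell.$$

{\bf Case 2:} $d_m>0$ and $\Psi$ is injective. Then $d_1=d_\ell$, so $\Phi$ is bijective. Hence some $c_\ell\in A_m\oplus A_\ell$ is mapped by $f$ to an $m$-generator $a$. This $c_\ell$ is an $\ell$-generator, since $\bar f_{mm}=0$. The element $\pi^{m-1}a$ lies in $Z$ but not in $A_\ell$, so it equals $c_1f$ for a $1$-generator $c_1$. As $c_mf\in A_1+\pi A$, we may take
$$\gamma:\quad c_1\mapsto\pi^{m-1}c_m,\qquad c_m\mapsto c_1+\pi c_\ell,\qquad c_\ell\mapsto c_m.$$

{\bf Case 3:} $d_m>0$ and $\Psi$ is not injective. If $f$ kills a $1$-generator $c_1$, take $\gamma:c_1\mapsto0$. Otherwise some $m$-generator $c_m\in A_m$ has $\pi^{m-1}c_mf=0$. Write $c_mf=b+z$ with $b\in A_1$ and $z\in\pi A$. Among all such $c_m$, choose one for which the length $r$ of $Vz$ is least; note that $r\leq m-1$. If $z=0$, then since $c_1f\in Z$ we may take $\gamma:c_1\mapsto\pi^{m-1}c_m,\ c_m\mapsto c_1$.

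Let $z\neq0$. If $\pi^{r-1}z=\pi^{m-1}c'f$ with $c'\in A_m$, then replacing $c_m$ by $c_m-\pi^{m-r}c'$ would decrease $r$. Hence $\pi^{r-1}z=c_1f$ for a $1$-generator $c_1$. Write $z=\pi^ta$ with $t\geq1$ and $a\in A_m\oplus A_\ell$ outside $\pi A$. Then $Va$ has length $j\in\{m,\ell\}$, and $c_1f=\pi^{j-1}a$. Take
$$\gamma:\quad c_1\mapsto\pi^{j-1}c_j,\qquad c_m\mapsto c_1+\pi^tc_j,$$
together with $c_\ell\mapsto c_m$ if $j=\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modules}]
If $L\not\subseteq\{1,\ell-1,\ell\}$, then $L$ contains some $i$ with $2\leq i\leq\ell-2$, and $C_i^n\oplus C_\ell^n$ is a summand of $A^n$. So (ii) follows from Lemmas~\ref{basic}, \ref{pad} and~\ref{modprimes}(i). In the same way Lemma~\ref{modprimes}(ii), with $r=\lfloor n/2\rfloor$, gives the lower bound in (iii). The upper bound there is $|\End(A^n)|=|\End(A)|^{n^2}$.

For (i), we bound $\rank\End(A)$ in terms of $V$ alone, for every $A$ that satisfies the hypothesis. By block elimination, $\Aut(A)$ is generated by the groups $\GL_{d_i}(V/\pi^iV)$ and the groups $1+\Hom(A_i,A_j)$ with $i\neq j$. The former have bounded rank by Theorem~\ref{gl}. Each of the latter is generated by the conjugates, under permutation matrices, of at most $|V|$ of its elements. So $\rank\Aut(A)$ is bounded.

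It remains to show that the submonoid $M$ generated by the units and the small endomorphisms is the whole of $\End(A)$. We use induction on $|A|$; the hypothesis on $L$ passes to direct summands. An endomorphism outside the radical has a unit entry in some block $f_{ii}$. It is therefore equivalent to $1_{C_i}\oplus f'$ for some $f'$, and lies in $M$ by induction.

Suppose that $M\neq\End(A)$. By Lemma~\ref{factor}, every element outside $M$ is the product, in some order, of a small endomorphism and another element outside $M$. Iterating and using finiteness, we find $h\notin M$ with $h=\alpha h\beta$, where $\alpha$ and $\beta$ are not both units. Transposing if necessary, assume that $\alpha$ is not a unit. Some power $\alpha^t\neq1$ is idempotent, and $h=\alpha^th\beta^t$ implies $h=\alpha^th$. So $h$ kills a non-zero cyclic summand $C$.

Let $\epsilon$ be a projection with kernel $C$. Then $\epsilon$ is small, and $h=\epsilon(h+1-\epsilon)$. The second factor is outside the radical, because $h$ is in the radical and the non-zero idempotent $1-\epsilon$ is not. Hence $h\in M$, a contradiction.
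\end{proof}

\section{Problems}

Commutativity cannot simply be dropped from Theorem~\ref{main}. Let $R$ be the ring of upper triangular $2\times2$ matrices with diagonal entries in $k$ and off-diagonal entry in $k^3$. This is a wild algebra, yet \eqref{eq:tri} shows that $M_n(R)$ has relative rank $2$ for every $n$. It is still possible that no new rate of growth occurs.

\begin{prob}
Is $\rank M_n(R)$ bounded, $\exp\Theta(n)$ or $\exp\Theta(n^2)$ for every finite ring $R$?
\end{prob}

If $G$ is a finite $p$-group, then Theorem~\ref{main}, applied to $\F_p[G/G']$, shows that $\rank M_n(\F_pG)$ is bounded only when $G$ is cyclic.

\begin{prob}
For an arbitrary finite group $G$, is $\rank M_n(\F_pG)$ bounded exactly when the Sylow $p$-subgroups of $G$ are cyclic?
\end{prob}

Theorem~\ref{modules} decides boundedness for every $A$, but it gives the order of $\log\rank\End(A^n)$ only in parts (i) and (iii).

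\begin{prob}
Find this order in the remaining cases. In particular, is $\rank\End(A^n)\leq\exp O(n)$ for every finite abelian group $A$ of exponent $p^4$?
\end{prob}

Finally, for the rings in Theorem~\ref{exact} the quantity $n^{-1}\log\rank M_n(R)$ tends to $\log q$.

\begin{prob}
Does $n^{-1}\log\rank M_n(R)$ converge for every tame commutative ring $R$, and $n^{-2}\log\rank M_n(R)$ for every wild one? If so, find the limits.
\end{prob}

\end{document}
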